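\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BK}{\overline{\rm BK}}
\newcommand{\Mov}{\overline{\rm Mov}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}

\begin{document}

\title[Zariski F-decomposition via multiplicities]
{Zariski F-decomposition and termination of flops on hyperk\"ahler manifolds via multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Matsushita and Zhang on projective hyperk\"ahler manifolds: $D$-flops terminate, and an effective movable $\R$-divisor is nef on some birational model. We use neither minimal log discrepancies nor the existence of flips. Their Zariski decomposition theorem follows for all effective $\R$-divisors and all pseudo-effective $\Q$-divisors. For arbitrary pseudo-effective $\R$-divisors that theorem is false as stated; we give a counterexample, and a necessary and sufficient condition for its conclusion.
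\end{abstract}

\subjclass[2020]{14J42, 14E30, 32U25}
\keywords{hyperk\"ahler manifold, Zariski decomposition, termination of flops, multiplicity}

\maketitle

\section{Introduction}

On a projective surface, the positive part of the Zariski decomposition of a divisor is the largest nef divisor below it. Fujita \cite{Fuj} made this property the definition in higher dimension. A {\it Zariski F-decomposition} of an $\R$-divisor $D$ on a projective manifold $Y$ is an equality $D=P+N$, with $P$ nef and $N\ge 0$, such that $M\le\tau^*P$ for every birational morphism $\tau:Y'\to Y$ and every nef $\R$-divisor $M\le\tau^*D$.

Let $X$ be a projective hyperk\"ahler manifold. A {\it model} of $X$ is a projective hyperk\"ahler manifold together with a birational map to $X$. Matsushita and Zhang \cite[Th.~1.1]{MZ} assert the following for every pseudo-effective $\R$-divisor $D$ on $X$.
\begin{itemize}
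\item[(Z)] {\it There are a model $\sigma_1:X_1\dashrightarrow X$ and a birational morphism $\sigma_2:X_2\to X$, with $X_2$ smooth and projective, such that $\sigma_1^*D$ and $\sigma_2^*D$ have Zariski F-decompositions.}
\end{itemize}

This assertion needs a correction. Let $\PE^+(X)$ be the convex cone generated by the classes of pseudo-effective {\it integral} divisors. It contains all effective $\R$-divisors, all big $\R$-divisors and all pseudo-effective $\Q$-divisors. Write $q$ for the Beauville--Bogomolov form, and $P_D$ for the positive part of $D$ in Boucksom's decomposition (cf.~Lemma \ref{known}\,(4)).

\begin{theorem}\label{A}
Let $D$ be a pseudo-effective $\R$-divisor on a projective hyperk\"ahler manifold $X$.
\begin{itemize}
\item[(1)] If $D\in\PE^+(X)$, then {\rm (Z)} holds.
\item[(2)] If $D\notin\PE^+(X)$, then $P_D$ spans an irrational ray and $q(P_D)=0$. In this case {\rm (Z)} holds if and only if $P_D$ is nef on some model.
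\item[(3)] There is an example, with $\dim X=4$, in which {\rm (Z)} fails.
\end{itemize}
\end{theorem}

Thus we do not prove \cite[Th.~1.1]{MZ} as printed, and by (3) it cannot be proved. The argument in \cite{MZ} applies to $P_D$ a theorem on effective divisors, although $P_D$ need not be numerically effective in the sense of being numerically equivalent to an effective divisor. In our example it is $X_1$ that does not exist; we make no claim there about $X_2$ alone.

The two other main theorems, \cite[Th.~1.2 and 4.1]{MZ}, are proved here in full and under weaker hypotheses. In \cite{MZ}, the divisor $P$ below is effective and the pair $(X,D)$ is log canonical.

\begin{theorem}\label{B}
Let $X$ be a projective hyperk\"ahler manifold. Suppose that $P\in\PE^+(X)$ lies in the closure $\BK(X)$ of the birational K\"ahler cone, for instance in the closed movable cone. Then $P$ is nef on some model of $X$.
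\end{theorem}

\begin{theorem}\label{C}
For an effective $\R$-divisor $D$ on a projective hyperk\"ahler manifold, every sequence of $D$-flops is finite {\rm (cf.~\ref{pfC} for the definition)}.
\end{theorem}

In \cite{MZ}, Theorem \ref{C} is deduced from Shokurov's termination criterion \cite{Sho}, the semicontinuity \cite{EMY} and discreteness \cite{Kaw} of minimal log discrepancies, and Namikawa's smoothness theorem \cite{Nam}. Theorem \ref{B} needs in addition the existence of flips \cite{BCHM}. The extensions to singular varieties in \cite{LP,LMP} take the same route. Cases of Theorem \ref{B} can also be reached through the bound of Amerik and Verbitsky on wall classes \cite{AV}, which uses homogeneous dynamics, or through the recent termination with scaling of Hacon and Wang \cite{HW}.

None of these results is used here. Theorems \ref{B} and \ref{C} both come from Theorem \ref{T}, which says that a chain of models whose K\"ahler cones advance in the direction of $D$ must stop. The point is that, in such a chain, a largest component of a flopped locus has the same blow-up divisor as a component of the flopping locus. So it suffices to watch the multiplicity of $D$, whose semicontinuity and discreteness are elementary. If $D$ is not effective, the integer part of a Lelong number plays the same role.

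The substantial hyperk\"ahler inputs are Huybrechts' description of $\BK(X)$ and, for Theorem \ref{A}, Boucksom's decomposition. Both also appear in \cite{MZ}. Neither contains the finiteness at issue, since both apply to the divisor in Theorem \ref{A}\,(3).

\medskip
\noindent{\bf Attribution.}
Choosing an extreme value and then counting cycle classes on a level set is Shokurov's method \cite{Sho}; the count goes back to \cite[Th.~5-1-15]{KMM}. Discrepancies of blow-ups are a standard tool, used for related purposes in \cite[Lemma 2.1]{Li} and \cite{Ji}. Lemma \ref{drop} adapts an argument of Fujiki, as given in \cite[Prop.~2.1]{Huy}. Lemma \ref{min}\,(1) and the passage from a nef model to (Z) follow \cite{MZ}, and are reproved below. The fourfold in Theorem \ref{A}\,(3) is due to Hassett and Tschinkel \cite{HT}. Irrational boundary classes were used by Lesieutre \cite{Les} to obstruct Zariski decompositions on other varieties.

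\section{Preliminary results}

\begin{setup}
{\bf Conventions and notation}

Throughout, $X$ is a complex projective hyperk\"ahler manifold, and subvarieties are closed and irreducible. We say that a divisor lies in a cone when its class does. In $H^{1,1}(X,\R)$ we have the K\"ahler cone $K(X)$, the component $C(X)$ of $\{q>0\}$ containing it, and the span $\N^1(X)$ of the divisor classes. The cone $\Mov(X)$ is the closed convex cone generated by linear systems without fixed components.

A compact hyperk\"ahler manifold $Y$ bimeromorphic to $X$ is K\"ahler and Moishezon, hence a model. The map $Y\dashrightarrow X$ is an isomorphism in codimension one, and it identifies the second cohomology groups with their Hodge structures and forms $q$ \cite[Prop.~21.6 and 25.14]{GHJ}. We use this identification freely, and write $D_Y$ or $\alpha_Y$ for the transform on $Y$ of a divisor or class. The open set
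$${\rm BK}(X)=\bigcup_{Y\ {\rm model}}K(Y)\ \subset\ H^{1,1}(X,\R)$$
is the {\it birational K\"ahler cone}; its closure is $\BK(X)$.

The {\it negativity lemma} \cite[Lemma 3.39]{KM} is used in this form. Let $h:W\to Y$ be a birational morphism of projective manifolds, and $G$ an $\R$-divisor with $-G$ $h$-nef and $h_*G\ge0$. Then $G\ge0$, and each fibre of $h$ is contained in $\Supp G$ or disjoint from it. In particular,
\begin{equation}\label{neg}
M\le h^*h_*M\quad\text{for every nef $\R$-divisor $M$ on $W$.}
\end{equation}
\end{setup}

\begin{lemma}\label{known}
The following facts are known.
\begin{itemize}
\item[(1)] The form $q$ has signature $(1,b_2(X)-3)$ on $H^{1,1}(X,\R)$. For distinct prime divisors $E,E'$ and $\omega\in K(X)$, one has $q(E,E')\ge0$ and $q(E,\omega)>0$.
\item[(2)] An $\R$-divisor in $C(X)$ is big; hence one in $\bar C(X)$ is pseudo-effective.
\item[(3)] $\BK(X)$ consists of the $\alpha\in\bar C(X)$ with $q(\alpha,E)\ge0$ for all prime divisors $E$. In particular it is a convex cone, and by {\rm (1)} it contains $\Mov(X)$.
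\item[(4)] A pseudo-effective $\R$-divisor is uniquely a sum $D=P_D+N_D$, where $P_D\in\BK(X)$, $N_D\ge0$, and the components of $N_D$ are $q$-orthogonal to $P_D$ and have negative definite Gram matrix.
\end{itemize}
\end{lemma}

For (1) and (2), see \cite[Part III, in particular Prop.~26.13]{GHJ} and \cite[Prop.~4.2]{Bou}. Part (3) is \cite[Prop.~4.2 and its proof]{Huy}, and (4) is \cite[Prop.~4.4 and Th.~4.8]{Bou}.

\begin{lemma}\label{min}
Let $D$ be a pseudo-effective $\R$-divisor.
\begin{itemize}
\item[(1)] If $F\ge0$ and $D-F\in\BK(X)$, then $F\ge N_D$.
\item[(2)] $D\in\PE^+(X)$ if and only if $P_D\in\PE^+(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $N_D-F=G-H$, with $G,H\ge0$ having no common component. Then $G\le N_D$, and
$$0\le q(D-F,G)=q(P_D+G-H,G)\le q(G).$$
Negative definiteness gives $G=0$.

(2) The ``if'' part is clear. Suppose $D\equiv\sum a_jL_j$, with $a_j>0$ and $L_j$ integral and pseudo-effective. The coefficients of $N_{L_j}$ solve the invertible rational linear system $q(N_{L_j},E)=q(L_j,E)$, where $E$ runs over its components. So $P_{L_j}$ is a pseudo-effective $\Q$-divisor. By (1), $F:=\sum a_jN_{L_j}\ge N_D$. Hence $P_D\equiv\sum a_jP_{L_j}+(F-N_D)$ lies in $\PE^+(X)$.
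\end{proof}

\section{Proofs of the theorems}

We derive the results of the introduction from the following one, which is proved in Section \ref{term}.

\begin{theorem}\label{T}
Let $D\in\PE^+(X)$, and let $Y_0,Y_1,\dots$ be models of $X$. Suppose that, for each $i$, the class of $D$ is $\alpha'-\alpha$ for some $\alpha\in K(Y_i)$ and $\alpha'\in K(Y_{i+1})$. Then $Y_i\dashrightarrow Y_{i+1}$ is an isomorphism for all large $i$.
\end{theorem}

\begin{setup}
{\bf Proof of Theorem \ref{B}}
\end{setup}

For each integer $i\ge0$, the open set $K(X)+iP$ lies in the convex cone $\BK(X)$. So the classes $\omega\in K(X)$ with $\omega+iP\in{\rm BK}(X)$ form a dense open subset of $K(X)$. By Baire's theorem one $\omega$ works for all $i$, say $\omega+iP\in K(Y_i)$. By Theorem \ref{T}, the $Y_i$ are eventually one model $Y$. Then $P=\lim\,(\omega+iP)/i$ is nef on $Y$. \qed

\begin{setup}\label{pfC}
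{\bf Proof of Theorem \ref{C}}
\end{setup}

A {\it $D$-flop} is a diagram $X\xrightarrow{f}Z\xleftarrow{f'}X'$ of small birational morphisms of normal projective varieties, each of relative Picard number one, with $-D$ $f$-ample and the transform $D'$ $f'$-ample. In a sequence of $D$-flops, the next step starts from $(X',D')$.

We first check that $X'$ is a model. It is the flip of the klt pair $(X,\varepsilon D)$, so it is $\Q$-factorial \cite[Prop.~3.37]{KM}. Its ample cone is therefore an open subset of $\N^1(X)$, contained in $\Mov(X)\subset\BK(X)$. Choose a K\"ahler class $\beta$ on a model $Y$ so close to a point of this cone that its $q$-orthogonal projection $A\in\N^1(X)$ is ample on $X'$. Curve classes on $Y$ are $q$-dual to elements of $\N^1(X)$, so $A$ and $\beta$ have equal degrees on them. By Kleiman's criterion $A$ is also ample on $Y$. A nearby rational class is ample on both $X'$ and $Y$, and both are the Proj of its section ring. Thus $X'=Y$.

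For $H$ sufficiently ample on $Z$, the divisors $f^*H-\frac12D$ and $f'^*H+\frac12D'$ are ample on $X$ and $X'$, and their difference is $D$. So Theorem \ref{T} applies to any infinite sequence of $D$-flops. As a $D$-flop is never an isomorphism, no such sequence exists. \qed

\begin{setup}
{\bf Proof of Theorem \ref{A} (1) and (2)}
\end{setup}

We claim that (Z) holds whenever $P_D$ is nef on a model $\sigma_1:X_1\dashrightarrow X$. Take a projective manifold $X_2$ with birational morphisms $\pi:X_2\to X_1$ and $\sigma_2=\sigma_1\circ\pi:X_2\to X$. The divisors $P_1:=\sigma_1^*P_D$ and $P_2:=\pi^*P_1$ are nef. Clearly $P_1\le\sigma_1^*D$, and \eqref{neg} gives $P_2\le\sigma_2^*P_D\le\sigma_2^*D$.

Let $k\in\{1,2\}$, let $\tau:W\to X_k$ be a birational morphism, and let $M\le\tau^*\sigma_k^*D$ be nef. After pulling back further, we may assume $W$ smooth and projective. Let $h:W\to X_1$ be the induced morphism. Then $h_*M\le\sigma_1^*D$. Also $h_*M\in\Mov(X_1)$, being a limit of push-forwards of ample divisors. So $h_*M\le P_1$ by Lemma \ref{min}\,(1), and
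$$M\le h^*h_*M\le h^*P_1=\tau^*P_k.$$
This proves the claim. Part (1) follows from it, Lemma \ref{min}\,(2) and Theorem \ref{B}.

Now let $D\notin\PE^+(X)$, so that $P_D\notin\PE^+(X)$. Then $P_D$ spans an irrational ray. It is not big, so $q(P_D)=0$. It remains to show that (Z) makes $P_D$ nef on $X_1$. Let $M\le\sigma_1^*D$ be nef on $X_1$. By Lemma \ref{min}\,(1), $\sigma_1^*P_D=M+G$ with $G\ge0$. In
$$0=q(P_D)=q(P_D,M)+q(P_D,G)$$
both terms are non-negative, so $q(P_D,M)=0$. Orthogonal classes in $\bar C(X)$ are proportional, hence $M\equiv cP_D$ with $c\ge0$. If $c=0$, then $P_D\equiv G\in\PE^+(X)$, which is excluded. So $c>0$, and $P_D$ is nef on $X_1$. \qed

\begin{setup}
{\bf Proof of Theorem \ref{A} (3)}
\end{setup}

Let $X$ be the variety of lines on a very general cubic fourfold containing a cubic scroll. It is a hyperk\"ahler fourfold of Picard number two, with $\Aut(X)$ trivial and $\Bir(X)$ infinite \cite[Th.~7.4 and Remark 7.6]{HT}. For any projective hyperk\"ahler manifold $Y$ of Picard number two, Oguiso \cite[Th.~1.3]{Og} proves:
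\begin{itemize}
\item[(a)] if $\Bir(Y)$ is infinite, both boundary rays of $\Mov(Y)$ are irrational;
\item[(b)] if the nef cone in $\N^1(Y)$ has an irrational boundary ray, then it equals $\Mov(Y)$, and $\Aut(Y)$ is infinite.
\end{itemize}

Let $D$ span a boundary ray of $\Mov(X)$. It is pseudo-effective, $P_D=D$ by Lemma \ref{min}\,(1), and its ray is irrational by (a). Suppose $D$ is nef on a model $Y$. Then it spans a boundary ray of the nef cone of $Y$, since that cone lies in $\Mov(Y)=\Mov(X)$. By (b), $\Aut(Y)$ is infinite, and every ample divisor on $X$ is ample on $Y$. The latter gives $X\cong Y$, a contradiction.

So $D$ is nef on no model. By Theorem \ref{B}, $D\notin\PE^+(X)$, and by part (2), (Z) fails. \qed

\section{Termination via multiplicities}\label{term}

This section proves Theorem \ref{T}, without using Lemma \ref{known} or its consequences.

Let $\phi:Y\dashrightarrow Y'$ be the map between two models. Let $B\subset Y$ and $B'\subset Y'$ be the complements of the largest open sets identified by $\phi$. Take a projective manifold $W$ with birational morphisms $p:W\to Y$ and $p'=\phi\circ p:W\to Y'$; then $p^{-1}(B)=p'^{-1}(B')$. Both $K_{W/Y}$ and $K_{W/Y'}$ are the zero divisor of the holomorphic volume form. So $p$ and $p'$ have the same exceptional divisors, and {\it discrepancies over $Y$ and over $Y'$ agree}.

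For $\alpha\in H^{1,1}(X,\R)$, let $\Delta(\alpha)$ be the unique exceptional $\R$-divisor with class $p^*\alpha_Y-p'^*\alpha_{Y'}$. It is linear in $\alpha$. For a divisor $D$ it equals $p^*D_Y-p'^*D_{Y'}$, and so is supported in $p^{-1}(B)$.

\begin{lemma}\label{drop}
If the class of $D$ is $\alpha'-\alpha$, with $\alpha\in K(Y)$ and $\alpha'\in K(Y')$, then $\Delta(D)$ is effective with support $p^{-1}(B)$.
\end{lemma}

\begin{proof}
On a curve contracted by $p$, the degree of $-\Delta(\alpha')$ is that of $p'^*\alpha'$. It is non-negative, and zero only if $p'$ also contracts the curve. By the negativity lemma, $\Delta(\alpha')\ge0$, and the fibre of $p$ through any $w\notin\Supp\Delta(\alpha')$ misses $\Supp\Delta(\alpha')$. Hence $p'$ maps this connected fibre to a point, and $\phi$ is regular at $p(w)$. Symmetrically, $-\Delta(\alpha)\ge0$, and $\phi^{-1}$ is regular at $p'(w)$ for $w\notin\Supp\Delta(\alpha)$. So $\Delta(D)=\Delta(\alpha')-\Delta(\alpha)$ is effective. For $w$ outside its support both maps are regular, that is, $p(w)\notin B$.
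\end{proof}

For a subvariety $V\subset Y$ of codimension at least two, let $E_V$ be the prime divisor over $Y$ obtained by blowing up the generic point of $V$. Divisors over $Y$ are identified with their valuations.

\begin{lemma}\label{blow}
A prime divisor $E$ over $Y$, with centre $V$ of codimension $c\ge2$, has discrepancy $k_Y(E)\ge c-1$. Equality holds if and only if $E=E_V$.
\end{lemma}

\begin{proof}
Shrink $Y$ so that $V$ is smooth, and let $\tilde Y$ be the blow-up along $V$. Then $k_Y(E)=k_{\tilde Y}(E)+(c-1)\ord_E(E_V)$. Here $\ord_E(E_V)\ge1$. As $\tilde Y$ is smooth, $k_{\tilde Y}(E)\ge0$, with equality exactly when $E$ is a divisor on $\tilde Y$.
\end{proof}

\begin{lemma}\label{mu}
Let $D\equiv\sum a_jL_j$, with $a_j>0$ and $L_j$ integral and pseudo-effective. On the subvarieties of each model $Y$ there is a bounded function $\mu_Y$, with values in $\Lambda:=\sum a_j\Z_{\ge0}$, such that:
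\begin{itemize}
\item[(1)] for each $m$, the set $Z_Y(m):=\{y\in Y\mid\mu_Y(y)\ge m\}$ is Zariski closed, and it contains $V$ if and only if $\mu_Y(V)\ge m$;
\item[(2)] if $V\subset Y$ and $V'\subset Y'$ satisfy $E_V=E_{V'}$, then
$$\mu_Y(V)-\mu_{Y'}(V')=\ord_{E_V}\Delta(D).$$
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to construct such a function $\mu^j_Y$, with values in $\Z_{\ge0}$, for each $L=L_j$. Indeed, for $\mu_Y:=\sum a_j\mu_Y^j$, property (2) follows by linearity, and $Z_Y(m)$ is a finite union of intersections of the corresponding sets for the $\mu_Y^j$.

If $L$ is effective, take $\mult_VL_Y=\ord_{E_V}L_Y$. This case is all that is needed when $D$ is effective.

In general, choose a closed positive $(1,1)$-current $T$ in $c_1(L)$. Pulling it back to a common resolution and pushing forward gives a closed positive current $T_Y$ in $c_1(L_Y)$. Take the integer part of the generic Lelong number
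$$\nu(T_Y,V):=\inf_{y\in V}\nu(T_Y,y).$$
This is bounded because $Y$ is compact. Property (1) is Siu's theorem \cite{Siu} that the sets $\{y\mid\nu(T_Y,y)\ge k\}$ are analytic.

For (2), choose $W$ dominating $X$ and containing $E_V$ as a divisor. The currents $p^*T_Y$ and $p'^*T_{Y'}$ agree off the exceptional divisors. By the support theorem \cite[Ch.~III, \S2]{Dem}, their difference is a real combination of these divisors. Comparing classes, it is $\Delta(L)$. Moreover $\nu(p^*T_Y,E_V)=\nu(T_Y,V)$: each is the largest $\gamma$ for which a local potential of $T_Y$ is at most $\gamma\log\operatorname{dist}(\cdot,V)+O(1)$ near a general point of $V$. The same holds on $Y'$, so
$$\nu(T_Y,V)-\nu(T_{Y'},V')=\ord_{E_V}\Delta(L).$$
The right side is an integer, so the equality persists for the integer parts.
\end{proof}

Fix $d\ge0$. For a quasi-projective algebraic set $Z$, let $r_d(Z)$ be the dimension of the span of the classes of its $d$-dimensional subvarieties in the finite-dimensional Borel--Moore homology group $H^{\rm BM}_{2d}(Z,\Q)$; cf.~\cite[\S19.1]{Ful}. We set $\dim\emptyset=-1$.

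\begin{lemma}\label{rank}
If $Z$ is projective and $A\subset Z$ is Zariski closed, then $r_d(Z)\ge r_d(Z\setminus A)$, with equality if and only if $\dim A<d$.
\end{lemma}

\begin{proof}
In the exact sequence $H^{\rm BM}_{2d}(A)\to H^{\rm BM}_{2d}(Z)\to H^{\rm BM}_{2d}(Z\setminus A)$, the second map sends one span onto the other, as one sees by taking closures. If $\dim A<d$, the first group vanishes. Otherwise $A$ contains a $d$-dimensional subvariety. Its class lies in the kernel, and is non-zero in $Z$ because it has positive degree.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{T}}
\end{setup}

Let $B_i\subset Y_i$ and $B_i'\subset Y_{i+1}$ be the closed sets attached to $\phi_i:Y_i\dashrightarrow Y_{i+1}$, and put $\mu_i:=\mu_{Y_i}$. Suppose that infinitely many $B_i$ are non-empty. Let $d\ge0$ be the largest integer that equals $\dim B_i$ or $\dim B_i'$ for infinitely many $i$, and put $c:=\dim X-d\ge2$. After discarding finitely many terms, all $B_i$ and $B_i'$ have dimension at most $d$.

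\smallskip
{\it Step 1. Matching subvarieties.}
Let $V\subset Y_i$ have dimension $d$, and let $V'$ be the centre of $E_V$ on $Y_{i+1}$. We claim that $\dim V'=d$ and $E_{V'}=E_V$. This is clear if $V\not\subset B_i$. If $V\subset B_i$, then $V'\subset B_i'$ has codimension at least $c$, while $E_V$ has discrepancy $c-1$ over both models. So the claim follows from Lemma \ref{blow}.

By symmetry, $V\mapsto V'$ is a bijection between the $d$-dimensional subvarieties of $Y_i$ and those of $Y_{i+1}$. It matches those in $B_i$ with those in $B_i'$. By Lemmas \ref{drop} and \ref{mu}\,(2),
\begin{equation}\label{mono}
\mu_{i+1}(V')\le\mu_i(V),\quad\text{with strict inequality if }V\subset B_i.
\end{equation}

\smallskip
{\it Step 2. Choosing a level.}
By \eqref{mono}, the values of all the $\mu_i$ on $d$-dimensional subvarieties lie in the finite set $\Lambda\cap[0,\sup\mu_0]$. By Step 1, $\dim B_i=d$ for infinitely many $i$. Let $m$ be the largest number which, for infinitely many $i$, is the value of $\mu_i$ on a $d$-dimensional component of $B_i$. After discarding finitely many more terms, $\mu_i\le m$ on all such components. By \eqref{mono}, $\mu_{i+1}<m$ on every $d$-dimensional component of $B_i'$.

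\smallskip
{\it Step 3. Counting.}
Put $Z_i:=Z_{Y_i}(m)$. By Step 2, $\dim(Z_{i+1}\cap B_i')<d$ for all $i$, whereas $\dim(Z_i\cap B_i)=d$ for infinitely many $i$. By Lemma \ref{mu}\,(2) applied to points, $\phi_i$ identifies $Z_i\setminus B_i$ with $Z_{i+1}\setminus B_i'$. Lemma \ref{rank} now gives
$$r_d(Z_i)\ \ge\ r_d(Z_i\setminus B_i)\ =\ r_d(Z_{i+1}\setminus B_i')\ =\ r_d(Z_{i+1}),$$
with strict inequality for infinitely many $i$. This is impossible for non-negative integers. \qed

\end{document}
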